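\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\spin}{\mathrm{Spin}^c}
\newcommand{\HFred}{HF_{\mathrm{red}}}
\newcommand{\Z}{\mathbb Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title{Large integer surgeries determine their slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a nontrivial knot of genus $g$ in $S^3$, and let $n$ be an integer with $|n|\ge 4g+6$ and $|n|\ne10$. We prove that if the $n$-surgery on $K$ is orientation preservingly homeomorphic to the $r$-surgery on any knot, then $r=n$. The bound is sharp in every genus. It extends Rasmussen's bound on lens space surgeries, and it implies that every large characterizing integer slope is strongly characterizing, which answers a question of Kegel and Schmalian. The proof uses Heegaard Floer homology. For the trefoil and the figure--$8$ knot, we determine all the strongly characterizing integer slopes.
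\end{abstract}

\section{Introduction}\label{sect:Intr}

A $3$-manifold can often be obtained by Dehn surgery on a knot in $S^3$ in more than one way. Most of the work on this phenomenon keeps the slope fixed. A slope $r$ is {\it characterizing} for a knot $K$ if $S^3_r(K)\cong S^3_r(K')$ forces $K'=K$. Every nontrivial slope is characterizing for the unknot \cite{KMOS}, and also for the trefoils and the figure--$8$ knot \cite{OSz3141}. For any given knot, all slopes with sufficiently large denominator are characterizing \cite{Lack,McTorus,Sorya}. Integer slopes behave differently: Baker and Motegi \cite{BM} found knots for which none of them is characterizing.

Much less is known when the slope is allowed to change. Following Kegel and Schmalian \cite{KS}, we call $r$ {\it strongly characterizing} for $K$ if $S^3_r(K)\cong S^3_{r'}(K')$ forces $K'=K$, whatever $r'$ is. They proved that every nontrivial knot has infinitely many such slopes. They also proved that a hyperbolic L-space knot has infinitely many such slopes which are integers. They asked whether there is a knot for which every integer slope is characterizing but not strongly characterizing \cite[Question~1.8]{KS}. (The slope $0$ is determined by homology, so the question concerns nonzero integers.) They further asked for the classification of the strongly characterizing slopes of the trefoils and the figure--$8$ knot \cite[Question~1.5]{KS}.

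Behind both questions lies the problem of deciding when an integer surgery on one knot can be a surgery with a different slope on another. When the second knot is the unknot, this is the problem of lens space surgeries. In that case Rasmussen \cite{Ras} proved that the slope $n$ of a lens space surgery on a nontrivial knot of genus $g$ satisfies $|n|\le4g+3$. The next two examples show that larger slopes occur when the second knot is nontrivial.

\begin{exam}\label{exam:4g+5}
For each $g\ge1$, the torus knot $T_{2g+1,2}$ has genus $g$, and
$$S^3_{4g+5}(T_{2g+1,2})\cong S^3_{-(4g+5)/(g+1)}(T_{3,-2}).$$
This is the mirror image of a family in \cite[Example~2.10]{KS}. The case $g=1$ goes back to Mathieu \cite{Mathieu}.
\end{exam}

\begin{exam}\label{exam:10}
By \cite{Moser}, for $n\ne rs$ the manifold $S^3_n(T_{r,s})$ is Seifert fibred over $S^2(r,s,|n-rs|)$, with Euler number $\frac{n}{rs(rs-n)}$ in a suitable sign convention. So $S^3_{10}(T_{3,2})$ and $S^3_{10}(T_{4,3})$ both fibre over $S^2(2,3,4)$, with Euler numbers $-\frac5{12}$ and $\frac5{12}$. Over this orbifold the Euler number determines the Seifert invariants. Hence
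$$S^3_{10}(T_{3,2})\cong S^3_{-10}(T_{4,-3}).$$
\end{exam}

Our main result says that no coincidence of this kind happens at a larger slope.

\begin{thm}\label{thm:Main}
Let $K\subset S^3$ be a nontrivial knot, and let $n$ be an integer with $|n|\ge4g(K)+6$ and $|n|\ne10$. If $S^3_n(K)\cong S^3_r(K')$ for a knot $K'\subset S^3$ and a slope $r$, then $r=n$.
\end{thm}

Nothing is assumed about $K'$. By Example~\ref{exam:4g+5} the bound cannot be lowered in any genus. By Example~\ref{exam:10} the condition $|n|\ne10$, which matters only in genus one, is needed. The examples of \cite{BM} show that one cannot also conclude $K'=K$. Theorem~\ref{thm:Nu} below is a refinement in which the coefficient $4$ multiplies the concordance invariant $\nu^+$ instead of the genus.

\begin{cor}\label{cor:Strong}
(1) For a nontrivial knot $K$, every characterizing integer slope $n$ with $|n|>4g(K)+6$ is strongly characterizing. In particular, the answer to \cite[Question~1.8]{KS} is negative.

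(2) If $K$ is a hyperbolic knot with a positive L-space surgery, then for all sufficiently large integers $n$, the pair $(K,n)$ is the only description of $S^3_n(K)$ as a surgery on a knot in $S^3$. The same holds for $K=T_{r,s}$, $r>s>1$, and all integers $n\ge\frac{43}4(rs-r-s)$.
\end{cor}

In genus one, the slopes not covered by Theorem~\ref{thm:Main} can be examined one at a time. This gives the following answer to \cite[Question~1.5]{KS} for integer slopes.

\begin{thm}\label{thm:Small}
An integer $n$ is a strongly characterizing slope for the right-handed trefoil if and only if
$$n\notin\{-1,5,7,9,10\}.$$
It is a strongly characterizing slope for the figure--$8$ knot if and only if
$$n\notin\{\pm1,\pm5\}.$$
\end{thm}

Among the nonzero integers, the slopes $1,2,3,4$ were already known to be strongly characterizing for the right-handed trefoil, by Ghiggini \cite{Gh} and Sivek \cite[Proposition~2.11]{KS}. We do not treat the non-integer slopes in \cite[Question~1.5]{KS}.

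The proof of Theorem~\ref{thm:Main} compares the two labelings of $\spin$ structures which come from the two surgeries. Such comparisons were used for lens spaces by Ozsv\'ath and Szab\'o \cite{OSzAbGr} and by Rasmussen \cite{Ras}, and for two surgeries with the same slope by Ni and Zhang \cite{NZ} and by McCoy \cite{McTorus,McHyp}. We look at the change in the correction term under translation by the meridian of $K'$. Differences of this type also appear in the rational genus bound of Ni and Wu \cite{NWRat}. Computed from $K'$, these changes are less than $2$ in size, and those larger than $1$ come in runs governed by the denominator of $r$. Computed from $K$, they contain a long arithmetic progression. Playing the two descriptions against each other shows that the meridians of $K$ and $K'$ are homologous up to sign if $r\ne n$, and this is then ruled out by reduced Floer homology.

We fix the following notation. The symbol $\cong$ denotes an orientation preserving homeomorphism, $g(K)$ is the Seifert genus, and $S^3_{p/q}(K)$ is the result of $\frac pq$-surgery on $K$, where $p,q$ are relatively prime. The lens space $L(p,q)$ is the $\frac pq$-surgery on the unknot. The torus knot $T_{3,2}$ is the right-handed trefoil, and $T_{r,-s}$ is the mirror image of $T_{r,s}$.

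Our results suggest two questions.

\begin{ques}
By how much can the bound in Theorem~\ref{thm:Main} be lowered when $K$ is hyperbolic?
\end{ques}

\begin{ques}
Suppose that $K$ is nontrivial, $q>0$, $|\frac pq|>4g(K)+6$ and $S^3_{p/q}(K)\cong S^3_{p/q'}(K')$. Must $|q'|\le q$?
\end{ques}

In Section~\ref{sect:Pre} we collect the facts about Heegaard Floer homology that we need. In Section~\ref{sect:Main} we prove Theorem~\ref{thm:Main} and Corollary~\ref{cor:Strong}. In Section~\ref{sect:GenusOne} we study small slopes on knots of genus one, and in Section~\ref{sect:Small} we finish the proof of Theorem~\ref{thm:Small}.

\section{Preliminaries on Heegaard Floer homology}\label{sect:Pre}

We work with coefficients in $\Z/2\Z$.

\subsection{Correction terms}

For a rational homology sphere $Y$ and $\mathfrak s\in\spin(Y)$, let $d(Y,\mathfrak s)\in\mathbb Q$ be the correction term and $\HFred(Y,\mathfrak s)$ the reduced Floer homology \cite{OSzAbGr}. Reversing the orientation of $Y$ changes the sign of $d$ and preserves the dimension of $\HFred$. A homeomorphism induces an affine bijection between the sets of $\spin$ structures.

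For $p,q>0$ and any knot $K\subset S^3$, we use the affine identification of $\spin(S^3_{p/q}(K))$ with $\Z/p\Z$ from \cite{OSzRatSurg}. For $p>q>0$ and $0\le i<p+q$ we have \cite[Proposition~4.8]{OSzAbGr}
\begin{equation}\label{eq:Rec}
d(L(p,q),i)=-\frac14+\frac{(2i+1-p-q)^2}{4pq}-d(L(q,r),j),
\end{equation}
where $r$ and $j$ are the residues of $p$ and $i$ modulo $q$, and $d(S^3)=0$. Applying this to $i$ and to $i+q$, we get
\begin{equation}\label{eq:Step}
d(L(p,q),i+q)-d(L(p,q),i)=\frac{2i+1-p}{p},\qquad 0\le i<p.
\end{equation}

\begin{lem}\label{lem:L4}
If $n\ge7$ and $n\equiv3\pmod4$, then every correction term of $L(n,4)$ is at most $\frac{(n+3)^2}{16n}-\frac14$.
\end{lem}
\begin{proof}
By (\ref{eq:Rec}), $d(L(4,3),j)$ equals $0,\frac14,0,-\frac34$ for $j=0,1,2,3$, and
$$d(L(n,4),i)=-\frac14+\frac{(2i-n-3)^2}{16n}-d(L(4,3),j),\qquad 0\le i<n.$$
If $j\ne3$, the bound is clear. If $j=3$, then $3\le i<n$, so $|2i-n-3|\le n-3$. Now use $\frac{(n-3)^2}{16n}+\frac34=\frac{(n+3)^2}{16n}$.
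\end{proof}

\subsection{The surgery formulas}

The knot Floer complex of $K$ determines nonnegative integers $V_k=V_k(K)$, $k\ge0$, with
$$V_k-1\le V_{k+1}\le V_k,\qquad V_k=0\ \text{ for }k\ge g(K).$$
The least $k$ with $V_k=0$ is the invariant $\nu^+(K)$ of \cite{HomWu}. Thus $\nu^+(K)\le g(K)$.

\begin{prop}[{Ni--Wu \cite[Proposition~1.6]{NW}}]\label{prop:Corr}
For $p,q>0$ and $0\le i<p$,
$$d(S^3_{p/q}(K),i)=d(L(p,q),i)-2\delta_i,\qquad\text{where }\ \delta_i=V_{\lfloor\min\{i,\;p+q-1-i\}/q\rfloor}.$$
\end{prop}

For $k\in\Z$, let $R_k=R_k(K)$ be the dimension of the reduced part of the homology of the large surgery complex $A^+_k$. Then $R_k=R_{-k}$. The next statement follows from the rational surgery formula \cite{OSzRatSurg} and genus detection \cite{OSzGenus}. In this form it is contained in \cite[Lemma~3.3, Proposition~3.6 and Corollary~3.7]{NZ}.

\begin{prop}\label{prop:Red}
Let $K\subset S^3$ be a knot of genus $g$, and let $p,q>0$.

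(1) $R_k=0$ for $|k|\ge g$. If $g>0$, then $V_{g-1}+R_{g-1}=\dim\widehat{HFK}(K,g)>0$.

(2) If $V_0=0$, then $\dim\HFred(S^3_{p/q}(K),i)=\sum_{s\in\Z}R_{\lfloor (i+ps)/q\rfloor}$.

(3) In general, $\dim\HFred(S^3_{p/q}(K))=q\sum_{k\in\Z}(R_k+V_{|k|})-\sum_{i=0}^{p-1}\delta_i$.
\end{prop}

\section{Proof of Theorem~\ref{thm:Main}}\label{sect:Main}

We will prove the following stronger statement.

\begin{thm}\label{thm:Nu}
Let $K$ be a nontrivial knot, and let $n$ be an integer such that
$$n\ge4\nu^+(K)+6,\qquad n\ge2g(K)+1,\qquad (n,\nu^+(K))\ne(10,1).$$
If $S^3_n(K)\cong S^3_r(K')$, then $r=n$.
\end{thm}

Throughout this section and the next, $K$ is a nontrivial knot, $n\ge2$, and we suppose that
\begin{equation}\label{eq:Setup}
Y=S^3_n(K)\cong S^3_{n/q}(K'),\qquad q\ne1.
\end{equation}
Since $|H_1(Y)|=n$, any slope $r\ne n$ with $Y\cong S^3_r(K')$ has this form, with $q$ a nonzero integer prime to $n$. Put $Q=|q|$, and let $\varepsilon=\pm1$ be the sign of $q$. Let $J$ be $K'$ if $q>0$, and the mirror image of $K'$ if $q<0$. Then $Y\cong\varepsilon S^3_{n/Q}(J)$.

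Define $f\colon\Z/n\Z\to\mathbb Q$ by $f(x)=d(S^3_n(K),x)$. By (\ref{eq:Rec}) and Proposition~\ref{prop:Corr},
\begin{equation}\label{eq:f}
f(x)=\frac{(2x-n)^2}{4n}-\frac14-2V_{\min\{x,\,n-x\}}(K),\qquad 0\le x\le n.
\end{equation}
For an integer $a$, the set of {\it $a$-jumps} is
$$\mathcal J_a=\big\{\,n\,|f(x+a)-f(x)|\ :\ x\in\Z/n\Z\,\big\}.$$
Note that $\mathcal J_a=\mathcal J_{-a}$.

\subsection{Two computations of the jumps}

We first compute a set of jumps from the surgery on $J$.

\begin{lem}\label{lem:JumpJ}
There are an integer $a$ prime to $n$, with $1\le a\le\frac n2$, and numbers $e_i\in\{0,1\}$ for the integers $0\le i\le\frac{n-1}2$, with the following properties.

(1) $a^2\equiv q\pmod n$.

(2) $\mathcal J_a=\{n-1-2i: e_i=0\}\cup\{n+1+2i: e_i=1\}$. All these jumps are less than $2n$.

(3) If $Q>n$, then every $e_i$ is zero. If $Q<n$, then with $k=\lfloor i/Q\rfloor$ we have
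$$e_i=\begin{cases}V_k(J)-V_{k+1}(J),&\text{if } i\le n-1-(k+1)Q,\\ 0,&\text{otherwise.}\end{cases}$$
In particular $e_i=0$ whenever $i\ge n-Q$.
\end{lem}
\begin{proof}
Suppose first that $Q<n$, and let $h(i)=d(S^3_{n/Q}(J),i)$. For $0\le j<n+Q$, put
$$\delta_j=V_{\lfloor\min\{j,\;n+Q-1-j\}/Q\rfloor}(J).$$
If $j\ge n$, then $\delta_j=V_0(J)=\delta_{j-n}$. So Proposition~\ref{prop:Corr} and (\ref{eq:Step}) give
\begin{equation}\label{eq:hStep}
h(i+Q)-h(i)=\frac{2i+1-n}n+2(\delta_i-\delta_{i+Q}),\qquad 0\le i<n.
\end{equation}
Since $\delta_j=\delta_{n+Q-1-j}$, the right hand side changes sign when $i$ is replaced by $n-1-i$. To find its absolute values, it is therefore enough to take $i\le\frac{n-1}2$.

For such $i$, set $e_i=\delta_i-\delta_{i+Q}$ and $k=\lfloor i/Q\rfloor$. Then $\delta_i=V_k(J)$. The subscript of $V$ in $\delta_{i+Q}$ is $\lfloor\min\{i+Q,n-1-i\}/Q\rfloor$. It equals $k+1$ if $n-1-i\ge(k+1)Q$, and it equals $k$ otherwise, because $n-1-i\ge i$. This proves (3) in the present case. By (\ref{eq:hStep}), the number $n|h(i+Q)-h(i)|$ is $n-1-2i$ if $e_i=0$, and $n+1+2i$ if $e_i=1$. If $i=\frac{n-1}2$ then $e_i=0$, so all these numbers are less than $2n$.

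The homeomorphism in (\ref{eq:Setup}) gives an affine bijection $\phi$ of $\Z/n\Z$ with $f(\phi(i))=\varepsilon h(i)$. There is a unit $a$ such that $\phi(i+Q)=\phi(i)+a$ for all $i$, and (2) holds for this $a$.

By (\ref{eq:f}), $f(x)\equiv\frac{(2x-n)^2}{4n}-\frac14\pmod{2\Z}$ for every integer $x$. Hence
$$f(x+2a)-2f(x+a)+f(x)\equiv\frac{2a^2}n\pmod{2\Z}.$$
On the other hand, (\ref{eq:hStep}) shows that
$$h(i+2Q)-2h(i+Q)+h(i)\equiv\frac{2Q}n\pmod{2\Z}.$$
Thus $a^2\equiv\varepsilon Q=q\pmod n$. Replacing $a$ by $-a$ affects neither (1) nor (2), so we may take $1\le a\le\frac n2$.

Now suppose that $Q>n$. In Proposition~\ref{prop:Corr} for $S^3_{n/Q}(J)$, every $\delta_i$ equals $V_0(J)$. Let $Q'$ be the residue of $Q$ modulo $n$, so that $L(n,Q)\cong L(n,Q')$. After an affine relabeling, the correction terms of $S^3_{n/Q}(J)$ are $h(i)=d(L(n,Q'),i)-2V_0(J)$. The argument above then applies with $Q'$ in place of $Q$, and with all $e_i$ equal to zero.
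\end{proof}

From now on $a$ and $e_i$ are as in Lemma~\ref{lem:JumpJ}. Observe that each jump determines one of the numbers $e_i$: a jump $n-1-2i$ shows that $e_i=0$, and a jump $n+1+2i$ shows that $e_i=1$. Next we compute some of the same jumps from the surgery on $K$.

\begin{lem}\label{lem:JumpK}
Let $m=n-2t$, where $t\ge\nu^+(K)$ is an integer. Then $az\in\mathcal J_a$ for every integer $z$ with $0\le z\le m-a$ and $z\equiv m-a\pmod2$.
\end{lem}
\begin{proof}
The last term of (\ref{eq:f}) vanishes for $t\le x\le n-t$. So for $t\le x\le n-t-a$ we have
$$n\big(f(x+a)-f(x)\big)=a(2x+a-n).$$
In this range, $2x+a-n$ runs from $-(m-a)$ to $m-a$ in steps of $2$.
\end{proof}

\begin{lem}\label{lem:Straddle}
Let $m$ be as in Lemma~\ref{lem:JumpK}, and suppose that $a(m-a)>n$. Then $Q<n$, and
\begin{equation}\label{eq:Constraints}
a(m-a)<2n,\qquad \min\{Q,n-Q\}<a,\qquad n\le a^2+a-1.
\end{equation}
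\end{lem}
\begin{proof}
The number $a(m-a)$ is a jump, so it is less than $2n$. As it exceeds $n$, some $e_i$ is nonzero, and hence $Q<n$.

The progression in Lemma~\ref{lem:JumpK} starts at $0$ or $a$ and ends beyond $n$, and $n$ itself is not a jump. So two consecutive terms have the form
$$az=n-1-2i,\qquad a(z+2)=n+1+2j,\qquad i,j\ge0.$$
Then $e_i=0$, $e_j=1$ and $i+j=a-1$. Let $\rho=\min\{Q,n-Q\}$. If $a\le\rho$, then both $i$ and $j$ are at most $Q-1$ and at most $n-1-Q$. Lemma~\ref{lem:JumpJ}(3) would give $e_i=V_0(J)-V_1(J)=e_j$, which is absurd. Hence $\rho<a$.

Finally, $a^2\equiv\pm\rho\pmod n$ and $a^2>\rho$. So $a^2\mp\rho$ is a positive multiple of $n$, and the last inequality follows.
\end{proof}

\subsection{The case when $a\ge2$}

\begin{prop}\label{prop:a=1}
If $n\ge4\nu^+(K)+6$ and $(n,\nu^+(K))\ne(10,1)$, then $a=1$.
\end{prop}
\begin{proof}
Assume that $a\ge2$. Then $a<\frac n2$, since $a$ is prime to $n$. Take $t=\lfloor\frac{n-6}4\rfloor\ge\nu^+(K)$ and $m=n-2t$. Explicitly,
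$$m=\frac{n+6}2,\quad\frac{n+7}2,\quad\frac{n+8}2,\quad\frac{n+9}2\qquad\text{for}\quad n\equiv2,3,0,1\pmod4,$$
respectively. The concave function $u\mapsto u(m-u)$ is larger than $n$ at $u=2$ and at $u=\frac n2$. So $a(m-a)>n$, and Lemma~\ref{lem:Straddle} applies.

When $n\equiv2\pmod4$, both $a$ and $\frac n2$ are odd, so $a\le\frac n2-2$. From this and the list of values of $m$, we see that either $n\equiv3\pmod4$ and $a=\frac{n-1}2$, or else $m-a\ge5$.

\medskip\noindent{\bf Case 1.} $n=4u-1$ and $a=2u-1$, where $u\ge2$.

Here $a^2\equiv u\pmod n$, so $q=u$ or $q=-(3u-1)$. Since $m-a=4$, the number $4a=2n-2$ is a jump, which means that $e_{2u-2}=1$. If $Q=3u-1$, then $2u-2\ge u=n-Q$, contrary to Lemma~\ref{lem:JumpJ}(3).

So $q=u>0$. By Proposition~\ref{prop:Corr}, every correction term of $Y$ is at most some correction term of $L(n,u)$. Since $4u\equiv1\pmod n$, we have $L(n,u)\cong L(n,4)$. But
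$$f(t)=\frac{m^2}{4n}-\frac14=\frac{(n+7)^2}{16n}-\frac14,$$
which contradicts Lemma~\ref{lem:L4}.

\medskip\noindent{\bf Case 2.} $m-a\ge5$.

We list the pairs $(n,a)$ allowed by (\ref{eq:Constraints}), recalling that $Q\equiv\pm a^2\pmod n$.
\begin{itemize}
\item If $a=2$, then $n\le5$, which is excluded.
\item If $a=3$, then $n\le11$. The value $n=7$ belongs to Case~1, so $n$ is $8$, $10$ or $11$.
\item If $a=4$, then $n$ is odd and $9\le n\le19$. The inequality $4(m-4)<2n$ forces $n\equiv3\pmod4$. For $n=11$ we have $\min\{Q,n-Q\}=5>a$. So $n$ is $15$ or $19$.
\item If $a\ge5$, then $n\ge11$ and $5(m-5)\le a(m-a)<2n$. This holds only for $n=11,14,18$. The pair $(11,5)$ belongs to Case~1, and for $(18,5)$ we have $\min\{Q,n-Q\}=7>a$. There remain $(14,5)$ and $(18,7)$.
\end{itemize}

If $(n,a)=(10,3)$, then $\nu^+(K)=0$ by hypothesis. Lemma~\ref{lem:JumpK} with $t=0$ gives the jump $21>2n$, which is impossible.

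The other six pairs are shown in the table. Its fourth column lists all $q\ne1$ with $|q|<n$ and $q\equiv a^2\pmod n$. The jumps are supplied by Lemma~\ref{lem:JumpK}.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$n$&$a$&$m$&$q$&jumps&consequence\\ \hline
$8$&$3$&$8$&$-7$&$15$&$e_3=1$\\
$11$&$3$&$9$&$9,\ -2$&$6,\ 18$&$e_2=0,\ e_3=1$\\
$14$&$5$&$10$&$11,\ -3$&$5,\ 25$&$e_4=0,\ e_5=1$\\
$15$&$4$&$11$&$-14$&$20$&$e_2=1$\\
$18$&$7$&$12$&$13,\ -5$&$35$&$e_8=1$\\
$19$&$4$&$13$&$16,\ -3$&$12,\ 28$&$e_3=0,\ e_4=1$\\ \hline
\end{tabular}
\end{center}
Every entry contradicts Lemma~\ref{lem:JumpJ}(3). For the first value of $q$ in each row, the index $i$ with $e_i=1$ satisfies $i\ge n-Q$. For the second value of $q$ in the rows $n=11,14,19$, both indices have $\lfloor i/Q\rfloor=1$ and $i\le n-1-2Q$, so the two numbers $e_i$ must be equal. For $n=18$ and $Q=5$, we have $\lfloor 8/Q\rfloor=1$ and $8>n-1-2Q$, so $e_8=0$.
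\end{proof}

\subsection{The case when $q\equiv1\pmod n$}

Let $\delta_i$ be the numbers in Proposition~\ref{prop:Corr} for $S^3_{n/Q}(J)$. If $q\equiv1\pmod n$, then $\varepsilon L(n,Q)\cong L(n,1)$. Adding up the correction terms of $Y$ in its two descriptions, we get
\begin{equation}\label{eq:Sum}
\sum_{x=0}^{n-1}V_{\min\{x,\,n-x\}}(K)=\varepsilon\sum_{i=0}^{n-1}\delta_i.
\end{equation}
All the summands are nonnegative, and the first ones are $V_0(K)$ and $\delta_0=V_0(J)$.

\begin{prop}\label{prop:q=1}
If $n\ge2g(K)+1$ and $q\equiv1\pmod n$, then $q>n$ and $a\ne1$.
\end{prop}
\begin{proof}
Since $q\ne1$, either $q\le1-n$ or $q>n$. Suppose that the conclusion fails. We claim that $V_0(K)=V_0(J)=0$.

If $q<0$, this is immediate from (\ref{eq:Sum}). Otherwise $q>n$ and $a=1$, and by Lemma~\ref{lem:JumpJ} every $1$-jump is less than $n$. For $0\le x<\lfloor\frac n2\rfloor$, formula (\ref{eq:f}) gives
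$$n\big(f(x+1)-f(x)\big)=2x+1-n+2n\big(V_x(K)-V_{x+1}(K)\big),$$
so $V_x(K)=V_{x+1}(K)$. As $\lfloor\frac n2\rfloor\ge g(K)$, we get $V_0(K)=0$. Then (\ref{eq:Sum}) gives $V_0(J)=0$, and the claim is proved.

We now apply Proposition~\ref{prop:Red}(1) and (2) to both knots. From $K$ we learn that $\HFred(Y)\ne0$, and that it is supported in at most $2g(K)-1\le n-2$ $\spin$ structures. In particular $Y$ is not a lens space, so $J$ is nontrivial, and $R_k(J)\ne0$ for $k=g(J)-1$. Therefore $\HFred(S^3_{n/Q}(J),i)\ne0$ whenever $i$ is congruent modulo $n$ to one of
$$kQ,\ kQ+1,\ \dots,\ kQ+Q-1.$$
These represent $\min\{Q,n\}\ge n-1$ different $\spin$ structures, a contradiction.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:Main}}

\begin{proof}[Proof of Theorem~\ref{thm:Nu}]
If $r\ne n$, we are in the situation (\ref{eq:Setup}). Proposition~\ref{prop:a=1} gives $a=1$, so $q\equiv1\pmod n$ by Lemma~\ref{lem:JumpJ}(1). This contradicts Proposition~\ref{prop:q=1}.
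\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
After taking mirror images of both knots if necessary, we may assume $n>0$. Since $\nu^+(K)\le g(K)$, Theorem~\ref{thm:Nu} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Strong}]
The first sentence of (1) follows from Theorem~\ref{thm:Main}, and it answers the question for nontrivial knots. For the unknot, the slope $1$ is strongly characterizing by \cite{GL}.

McCoy proved that the slopes in (2) are characterizing. See \cite{McHyp} for hyperbolic knots and \cite{McSharp} for torus knots; the latter improves a bound from \cite{NZ}. For $K=T_{r,s}$ we have $rs-r-s=2g(K)-1$, and $\frac{43}4(2g(K)-1)>4g(K)+6$. So in both cases Theorem~\ref{thm:Main} determines the slope, and then McCoy's results determine the knot.
\end{proof}

\begin{rem}
(a) Proposition~\ref{prop:a=1} uses only correction terms. Under its hypotheses, if $S^3_n(K)$ is integer homology cobordant to $S^3_{n/q}(K')$, then $q\equiv1\pmod n$.

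(b) Rasmussen's bound \cite{Ras} can be read off from the proof. If $Y$ is a lens space, we may take $K'$ to be the unknot and $q>n$, so every $a$-jump is less than $n$. Suppose $n\ge4g(K)+4$. Then $a\ge2$ by Proposition~\ref{prop:q=1}. With $m=n-2g(K)\ge\frac n2+2$, the jump $a(m-a)$ is at least $n$, a contradiction.
\end{rem}

\section{Small slopes in the genus one case}\label{sect:GenusOne}

We keep the notation of Section~\ref{sect:Main}.

\begin{prop}\label{prop:GenusOne}
Suppose that (\ref{eq:Setup}) holds and $g(K)=1$. Then $n\in\{2,5,7,9,10\}$. If moreover $V_0(K)=0$, then $n\in\{2,5\}$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:Nu} we have $n\le10$, and $n\le5$ if $V_0(K)=0$. If $n$ is $3$, $4$ or $6$, then necessarily $a=1$, and Proposition~\ref{prop:q=1} is violated.

If $n=8$, then $q\equiv a^2\equiv1\pmod 8$. So Proposition~\ref{prop:q=1} gives $q>8$ and $a=3$. Lemma~\ref{lem:JumpK} with $t=1$ gives the jump $9>n$, which is impossible when $Q>n$.
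\end{proof}

To deal with the slopes $2$ and $5$, we also use the Casson--Walker invariant $\lambda$ \cite{Walker}, normalized by $\lambda(S^3_1(T_{3,2}))=1$. Writing $a_2(K)=\frac12\Delta_K''(1)$, we have
\begin{equation}\label{eq:CW}
\lambda(S^3_{p/q}(K))=\lambda(L(p,q))+\frac qp\,a_2(K),\qquad \lambda(-Y)=-\lambda(Y).
\end{equation}
Here $\lambda(L(2,1))=0$ and $\lambda(L(5,1))=-\frac1{10}$. The value of $a_2$ is $1$ for the trefoils and $-1$ for the figure--$8$ knot.

Both $T_{3,-2}$ and the figure--$8$ knot have $V_0=0$ and $R_0=1$. By Proposition~\ref{prop:Red}, every positive integer surgery on either of them has $\dim\HFred=1$.

\begin{lem}\label{lem:2}
If $K$ is $T_{3,-2}$ or the figure--$8$ knot, then (\ref{eq:Setup}) does not hold with $n=2$.
\end{lem}
\begin{proof}
Suppose that it does. As $q$ is odd, (\ref{eq:Sum}) applies and gives $V_0(J)=0$. By Proposition~\ref{prop:Red}(3),
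$$1=Q\sum_{k\in\Z}R_k(J).$$
So $q=-1$. Since $R_k=R_{-k}$, we also have $R_0(J)=1$ and $R_k(J)=0$ for $k\ne0$. Proposition~\ref{prop:Red}(1) shows that $g(J)=1$ and $\dim\widehat{HFK}(J,1)=1$. By \cite{Gh}, $J$ is fibred, so $K'$ is a trefoil or the figure--$8$ knot.

Now (\ref{eq:CW}) gives $a_2(K)=-a_2(K')$. Hence one of $K,K'$ is a trefoil and the other is the figure--$8$ knot. The $\pm2$-surgeries on a trefoil are Seifert fibred over $S^2(2,3,4)$ or $S^2(2,3,8)$ \cite{Moser}, while those on the figure--$8$ knot are Seifert fibred over $S^2(2,4,5)$ \cite[Chapter~4]{Thurston}. These manifolds are not homeomorphic.
\end{proof}

\begin{lem}\label{lem:5}
If $K=T_{3,-2}$, then (\ref{eq:Setup}) does not hold with $n=5$.
\end{lem}
\begin{proof}
Suppose that it does. Proposition~\ref{prop:q=1} excludes $a=1$, so $a=2$ and $q\equiv4\pmod5$. Lemma~\ref{lem:JumpK} with $t=0$ gives the jump $6>n$, so $Q<5$. Thus $q=4$ or $q=-1$.

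The correction terms of $Y$ are those of $L(5,1)$, namely
$$1,\quad\tfrac15,\quad-\tfrac15,\quad-\tfrac15,\quad\tfrac15.$$
Those of $L(5,4)\cong-L(5,1)$ are at most $\frac15$, so Proposition~\ref{prop:Corr} rules out $q=4$.

Hence $-Y\cong S^3_5(J)$. Adding up the correction terms, we get
$$-1=1-2\big(V_0(J)+2V_1(J)+2V_2(J)\big).$$
So $V_0(J)=1$ and $V_k(J)=0$ for $k\ge1$. Proposition~\ref{prop:Red}(3) then gives $\sum_kR_k(J)=1$. As in the previous proof it follows that $g(J)=1$, and this time
$$\dim\widehat{HFK}(J,1)=V_0(J)+R_0(J)=2.$$
The dimension over $\mathbb Q$ is also $2$, since it is nonzero \cite{OSzGenus}, even, and at most the dimension over $\Z/2\Z$.

Baldwin and Sivek \cite{BS} proved that, up to mirror image, a genus one knot with this property is $5_2$, $15n_{43522}$, a $2$-twisted Whitehead double of $T_{3,2}$, or a pretzel knot $P(-3,3,2k+1)$. All of these have $a_2=\pm2$. On the other hand, (\ref{eq:CW}) gives $\lambda(Y)=\frac1{10}$, and so
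$$-\frac1{10}=\lambda(S^3_5(J))=-\frac1{10}+\frac{a_2(J)}5.$$
Thus $a_2(J)=0$, a contradiction.
\end{proof}

\section{Finishing the proof of Theorem~\ref{thm:Small}}\label{sect:Small}

\begin{proof}[Proof of Theorem~\ref{thm:Small}]
We first check that the listed slopes are not strongly characterizing.

It is well known that $S^3_{-1}(T_{3,2})$ is the $+1$-surgery on the figure--$8$ knot. By \cite[Example~2.10]{KS}, the $5$-surgery on the figure--$8$ knot is the $(-5)$-surgery on a different knot. Since the figure--$8$ knot is amphichiral, this accounts for its slopes $\pm1$ and $\pm5$, as well as for the slope $-1$ of $T_{3,2}$.

The $5$- and $7$-surgeries on $T_{3,2}$ are lens spaces \cite{Moser}, so they are surgeries on the unknot. The slopes $9$ and $10$ are covered by Examples~\ref{exam:4g+5} and~\ref{exam:10}.

Conversely, let $n$ be an integer which is not listed. All rational slopes are characterizing for the two knots \cite{OSz3141}. So it suffices to show that the $n$-surgery is not a surgery of slope $r\ne n$ on any knot. For $n=0$ this is clear from homology.

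For the figure--$8$ knot, we may assume $n>0$. Then $n\ge2$ and $n\ne5$, and we apply Proposition~\ref{prop:GenusOne} and Lemma~\ref{lem:2}.

For $T_{3,2}$ and $n<0$, we pass to the $|n|$-surgery on $T_{3,-2}$, where $|n|\ge2$. This case follows from Proposition~\ref{prop:GenusOne} and Lemmas~\ref{lem:2} and~\ref{lem:5}.

For $T_{3,2}$ and $n\ge3$, we apply Proposition~\ref{prop:GenusOne}. The remaining slopes $1$ and $2$ are strongly characterizing by \cite{Gh} and \cite[Proposition~2.11]{KS}.
\end{proof}

\end{document}
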